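\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Conv}{\mathrm{Conv}(\R^n,\R)}
\newcommand{\M}{\mathcal{M}(\R^n)}
\newcommand{\PLV}[2]{\mathrm{P}_{#1}\mathrm{LV}_{#2}(\R^n)}
\newcommand{\Min}{\mathrm{M}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}

\title{Local functionals on convex functions: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We shorten the proof of Knoerr's theorem that continuous local functionals on finite convex functions are valuations, and we give self-contained elementary proofs of his structure and classification theorems for polynomial local functionals. The homogeneous decomposition comes from the fact that $n+1$ generic hyperplanes in $\R^n$ have no common point, and the classification from Taylor's formula in one variable. No valuation theory, distributions, currents, or highest weights are used.
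\end{abstract}

\maketitle

\section{Introduction}

Let $\Conv$ be the cone of convex functions $\R^n\to\R$ with the topology of locally uniform convergence, and let $\M=C_c(\R^n)'$ be the space of complex Radon measures with the weak* topology. A map $\Psi:\Conv\to\M$ is a \emph{local functional} if $\Psi(f)$ and $\Psi(h)$ agree on every open set on which $f$ and $h$ agree. The model example is the Monge--Amp\`ere operator, which sends a smooth function $f$ to $\det(D^2f)\,dx$.

Knoerr \cite{K25} recently developed a structure theory for such maps. The purpose of this article is to give simpler proofs of its six main theorems, in their full generality. All six statements are his, and we keep his lettering. The first one is the basis of his approach. Write $\vee$ and $\wedge$ for the pointwise maximum and minimum.

\begin{maintheorem}\label{A}
Every continuous local functional $\Psi:\Conv\to\M$ is a valuation, that is,
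\[
\Psi(f)+\Psi(h)=\Psi(f\vee h)+\Psi(f\wedge h)
\]
whenever $f$, $h$, and $f\wedge h$ belong to $\Conv$.
\end{maintheorem}

For relatives of this result on convex bodies, see Weil \cite{W} and Knoerr \cite{K26b}. The proof in \cite{K25} perturbs both functions and shows by a case analysis that the interiors of two closed sets cover $\R^n$. We keep its idea of taking a maximum after a vertical shift, but perturb only one function. The cover is then simply $\{f>h\}\cup\{f<h+\epsilon\}$.

The original proof of Theorem~\ref{A} is already elementary, and the larger savings concern the remaining theorems. Let $\PLV{d}{}$ be the space of continuous local functionals $\Psi$ such that, for each $f$, the measure $\Psi(f+\ell)$ is a polynomial of degree at most $d$ in the affine function $\ell$. Let $\PLV{d}{k}$ consist of those with $\Psi(tf)=t^k\Psi(f)$ for all $f$ and $t\ge0$.

\begin{maintheorem}\label{B}
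$\PLV{d}{}=\bigoplus_{k=0}^{n+d}\PLV{d}{k}$.
\end{maintheorem}

In \cite{K25} this is deduced from Theorem~\ref{A} and a decomposition of polynomial valuations due to Knoerr and Ulivelli \cite{KU}, which in turn rests on the theory of Pukhlikov and Khovanski\u{\i} \cite{PK}. We observe instead that among $n+d+1$ generic piecewise affine functions, at least $d+1$ are affine near any given point. Hence all finite differences of $\Psi$ of order $n+d+1$ vanish.

To state the classification results, let $S$ be the space of real symmetric $(n\times n)$-matrices. Let $\Min(n,k)$ be the complex span of the $k$-minors, viewed as polynomials on $S$, with $\Min(n,0)=\C$, and put $\Min_n=\bigoplus_{k=0}^n\Min(n,k)$. Let $\mathcal P_d$ be the space of complex polynomials of degree at most $d$ in $(s,v)\in\R\times\R^n$, and $\mathcal H_d$ the subspace of $d$-homogeneous ones.

\begin{maintheorem}\label{C}
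For each continuous $\psi:\R^n\to\mathcal H_d$, exactly one element $\Psi$ of $\PLV{d}{n+d}$ satisfies
\[
\Psi(f)=\psi(x)[f(x),\nabla f(x)]\,\det(D^2f(x))\,dx
\]
for all convex $f\in C^2(\R^n)$. Every element of $\PLV{d}{n+d}$ arises from exactly one $\psi$.
\end{maintheorem}

We write $\Psi(f;\phi)=\int\phi\,d\Psi(f)$ for $\phi\in C_c(\R^n)$. The functional $\Psi$ is \emph{invariant} under an affine bijection $g$ if $\Psi(f\circ g;\phi\circ g)=\Psi(f;\phi)$ for all $f$ and $\phi$.

\begin{maintheorem}\label{D}
For each $P\in\mathcal P_d\otimes\Min_n$, exactly one element $\Psi$ of $\PLV{d}{}$ satisfies
\[
\Psi(f)=P(f(x),\nabla f(x),D^2f(x))\,dx
\]
for all convex $f\in C^2(\R^n)$, and it is translation invariant. Every translation invariant element of $\PLV{d}{}$ arises from exactly one $P$.
\end{maintheorem}

In \cite{K25}, the functionals in Theorems~\ref{C} and~\ref{D} are constructed with Fu's differential cycle \cite{Fu}, and the classification is reduced to the case $d=0$, which is quoted from \cite{K24}. For Theorem~\ref{D} that case is proved with Goodey--Weil distributions, their Fourier--Laplace transforms, and representations of $\mathrm{GL}(n,\C)$. The sequel \cite{K26a} builds on these results, and we know of no other proofs. Here the construction is a change of variables. The case $d=0$ is settled by writing a function of one variable as an integral of hinges $\max(t-a,0)$.

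Next, let $\det(X_1,\dots,X_n)$ be the mixed discriminant, with repetitions indicated in brackets, and set
\[
\sigma_c(X)=\det(X[c],\Id[n-c]),\qquad \tau_c(v,X)=\det(X[c],vv^T,\Id[n-c-1]).
\]
Theorem~\ref{D} associates functionals $\mathcal E^{a,b}_c$ to $s^a|v|^{2b}\sigma_c$ for $a,b\ge0$, $0\le c\le n$, and $\mathcal F^{a,b}_c$ to $s^a|v|^{2b-2}\tau_c$ for $a\ge0$, $b\ge1$, $1\le c\le n-1$.

\begin{maintheorem}\label{E}
For $n\ge3$, the functionals $\mathcal E^{a,b}_c$ and $\mathcal F^{a,b}_c$ with $a+2b\le d$ and $a+2b+c=k$ form a basis of the rigid motion invariant elements of $\PLV{d}{k}$.
\end{maintheorem}

Averaging three minors replaces the character computation that \cite{K25} adapts from \cite{ABS}.

Finally, for compact sets $C\subset\R^n$ and $K\subset\Conv$ put
\[
\|\Psi\|_{C;K}=\sup\{|\Psi(f;\phi)|: f\in K,\ \supp\phi\subset C,\ \|\phi\|_\infty\le1\}.
\]
For continuous $\Psi$ this is finite by the Banach--Steinhaus theorem.

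\begin{maintheorem}\label{F}
These semi-norms make $\PLV{d}{}$ a Fr\'echet space.
\end{maintheorem}

\subsection{Plan of the article}
Section~\ref{sec:prelim} contains an approximation lemma and the linear algebra of minors. In Section~\ref{sec:local} we prove Theorems~\ref{A}, \ref{B}, and~\ref{F} and construct the functionals that appear in the classification. The proof of Theorem~\ref{A} can be read at once. Theorems~\ref{C}, \ref{D}, and~\ref{E} are proved in Section~\ref{sec:class}. References in these sections serve only to give credit; the proofs assume nothing beyond textbook facts.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convex functions}
Let $B_R$ be the closed ball of radius $R$ about $0$. Every $f\in\Conv$ is continuous. Its subdifferential $\partial f(x)$ is nonempty and depends only on the germ of $f$ at $x$, and the subgradient inequality gives
\begin{equation}\label{eq:subgradient}
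|y|\le2\sup_{B_{R+1}}|f|\qquad\text{for }x\in B_R,\ y\in\partial f(x).
\end{equation}
Maxima of finitely many affine functions are dense in $\Conv$. So are smooth functions with positive definite Hessian, as one sees by mollifying and adding $\epsilon|x|^2$. The following is also well known.

\begin{lemma}\label{lem:dense}
Convex polynomials are dense in $\Conv$.
\end{lemma}
\begin{proof}
Let $f$ be smooth with $D^2f>0$, and let $R,\epsilon>0$. Weierstrass approximation in $C^2$ gives a polynomial $p$ with $|p-f|<\epsilon$ and $D^2p\ge0$ on $B_{2R}$. The Hessian of $r_m(x)=(|x|/2R)^{2m}$ is at least $\frac{m}{2R^2}(|x|/2R)^{2m-2}\,\Id$, which for large $m$ dominates $-D^2p$ outside $B_{2R}$. Then $p+r_m$ is convex, and it differs from $f$ by at most $\epsilon+4^{-m}$ on $B_R$.
\end{proof}

\subsection{Minors of symmetric matrices}
Combinations of minors are characterized by being affine in rank one directions. This is classical in the theory of null Lagrangians \cite{BCO}; see \cite{Sh} for an algebraic counterpart. We include a short proof. As in \cite{K24,K26a}, it restricts to $k$-dimensional subspaces, but orthogonality takes the place of representation theory.

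For $0\le k\le n$, let $\mathcal T_k$ be the space of symmetric $k$-linear forms $T:S^k\to\C$ such that
\begin{equation}\label{eq:rankone}
T(\xi\xi^T,\xi\xi^T,\cdot,\dots,\cdot)=0\qquad\text{for all }\xi\in\R^n.
\end{equation}
There is no condition for $k\le1$. Equivalently, the polynomial $T(X,\dots,X)$ is affine on each line $X+\R\,\xi\xi^T$. For a $k$-dimensional subspace $E\subset\R^n$ with orthonormal basis $u_1,\dots,u_k$, put $\det_E(X)=\det(\langle Xu_i,u_j\rangle)_{i,j}$, and let $D_E\in\mathcal T_k$ be the polarization of $\det_E$. Let $S_E\subset S$ be the span of the matrices $\xi\xi^T$ with $\xi\in E$. Note that $S_{\R^n}=S$.

\begin{lemma}\label{lem:forms}
Every $T\in\mathcal T_k$ satisfies
\begin{equation}\label{eq:restriction}
T=c_ED_E\ \text{ on }(S_E)^k,\qquad\text{where }c_E=k!\,T(u_1u_1^T,\dots,u_ku_k^T).
\end{equation}
Moreover, the forms $D_E$ span $\mathcal T_k$.
\end{lemma}
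\begin{proof}
Differentiating Eq.~\eqref{eq:rankone} gives $T(\xi\xi^T,\xi\eta^T+\eta\xi^T,\cdot,\dots,\cdot)=0$. Hence $T(\xi_1\xi_1^T,\dots,\xi_k\xi_k^T)$ does not change when a multiple of one $\xi_i$ is added to another. It is also symmetric, and $2$-homogeneous in each $\xi_i$. By Gaussian elimination, its restriction to $E^k$ is determined by its value at $(u_1,\dots,u_k)$. For $D_E$ this value is $1/k!$, so Eq.~\eqref{eq:restriction} follows.

Give $S$ the trace inner product and $\mathcal T_k$ the induced Hilbert--Schmidt product. If $X\perp S_E$, then $\langle X\xi,\xi\rangle=0$ on $E$, so $D_E$ vanishes when one argument is $X$. Computing in an orthonormal basis adapted to $S_E\oplus S_E^\perp$, we get $\langle T,D_E\rangle=c_E\|D_E\|^2$. Thus a form $T\in\mathcal T_k$ orthogonal to every $D_E$ vanishes on all tuples $(\xi_1\xi_1^T,\dots,\xi_k\xi_k^T)$, and so $T=0$.
\end{proof}

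\begin{corollary}\label{cor:minors}
\begin{enumerate}
\item $\Min(n,k)$ consists of the polynomials $T(X,\dots,X)$ with $T\in\mathcal T_k$. It is spanned by the $\det_E$ with $\dim E=k$.
\item $\Min_n$ is spanned by the polynomials $X\mapsto\det(A+X)$ with $A\in S$ positive definite.
\end{enumerate}
\end{corollary}
\begin{proof}
Minors are affine in rank one directions, and $\det_E\in\Min(n,k)$ by the Cauchy--Binet formula. So (1) follows from Lemma~\ref{lem:forms}. The span in (2) lies in $\Min_n$ by Laplace expansion. Being finite dimensional, it contains
$\det_E(X)=\lim_{t\to\infty}t^{k-n}\det(t\Pi+t^{-1}\Id+X)$,
where $\Pi$ is the orthogonal projection onto $E^\perp$.
\end{proof}

\section{Continuous local functionals}\label{sec:local}

We will use repeatedly that two Radon measures are equal if they agree on each set of an open cover.

\subsection{The valuation property}

\begin{proof}[Proof of Theorem~\ref{A}]
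For $\epsilon>0$, the function $f_\epsilon=(f-\epsilon)\vee(f\wedge h)$ is convex, and
\[
(f_\epsilon\vee h,\ f\wedge h)=
\begin{cases}
(f_\epsilon,h)&\text{on }\{f>h\},\\
(h,f_\epsilon)&\text{on }\{f<h+\epsilon\}.
\end{cases}
\]
These two open sets cover $\R^n$, so locality gives
$\Psi(f_\epsilon\vee h)+\Psi(f\wedge h)=\Psi(f_\epsilon)+\Psi(h)$.
Since $|f_\epsilon-f|\le\epsilon$, the theorem follows as $\epsilon\to0$.
\end{proof}

\subsection{Finite differences and the homogeneous decomposition}
For $g\in\Conv$ set $\Delta_g\Psi(f)=\Psi(f+g)-\Psi(f)$. These operators commute and satisfy
\begin{equation}\label{eq:cocycle}
\Delta_{g+h}=\Delta_g+\Delta_h+\Delta_g\Delta_h.
\end{equation}
The next proof uses a general position argument of the kind familiar from mixed subdivisions of polytopes, compare \cite{HS}.

\begin{lemma}\label{lem:differences}
Let $\Psi\in\PLV{d}{}$ and $N=n+d+1$. Then $\Delta_{g_1}\cdots\Delta_{g_N}\Psi=0$ for all $g_1,\dots,g_N\in\Conv$.
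\end{lemma}
\begin{proof}
By continuity, we may assume that each $g_i$ is a maximum of finitely many affine functions. It is then locally affine outside a finite union $Z_i$ of hyperplanes. Again by continuity, we may replace $g_i$ by $g_i(\cdot-z_i)$ for generic $z_i\in\R^n$, and then no $n+1$ of the sets $Z_i$ meet. Indeed, the normals of $n+1$ hyperplanes $\{\langle\xi_i,x-z_i\rangle=a_i\}$ with distinct indices satisfy a nontrivial relation $\sum c_i\xi_i=0$. A common point forces $\sum c_i(a_i+\langle\xi_i,z_i\rangle)=0$, so $(z_1,\dots,z_N)$ only has to avoid finitely many hyperplanes.

Now every point has an open neighborhood $U$ on which at least $d+1$ of the $g_i$ coincide with affine functions. By locality, substituting these affine functions does not change $\Delta_{g_1}\cdots\Delta_{g_N}\Psi(f)$ on $U$. But $d+1$ differences along affine functions annihilate $\Psi$, because $\Psi$ is polynomial of degree at most $d$.
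\end{proof}

What remains is the classical passage from differences to multi-additive maps, as in \cite{MO}.

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that $\Psi\in\PLV{d}{}$ is annihilated by all products of $k+1$ differences. By Lemma~\ref{lem:differences}, this holds for $k=n+d$. Then
\begin{equation}\label{eq:polarization}
\bar\Psi(g_1,\dots,g_k):=\frac1{k!}\Delta_{g_1}\cdots\Delta_{g_k}\Psi(f)
\end{equation}
does not depend on $f$, and it is additive in each $g_i$ by Eq.~\eqref{eq:cocycle}. It is also symmetric and continuous, hence positively homogeneous in each $g_i$. Therefore
\[
\Psi_k(f):=\bar\Psi(f,\dots,f)=\frac1{k!}\sum_{j=0}^k(-1)^{k-j}\binom kj\Psi(jf)
\]
defines an element of $\PLV{d}{k}$. By multi-additivity, $\Delta_{g_1}\cdots\Delta_{g_k}\Psi_k=k!\,\bar\Psi(g_1,\dots,g_k)$. So $\Psi-\Psi_k$ is annihilated by all products of $k$ differences, and descending to $k=0$ gives $\Psi=\sum_{k=0}^{n+d}\Psi_k$. The sum is direct, since the $\Psi_k(f)$ are the coefficients of the polynomial $t\mapsto\Psi(tf)$.
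\end{proof}

The proof shows that the components of a translation invariant functional are translation invariant. It also shows that every $\Psi\in\PLV{d}{k}$ satisfies $\Psi(f)=\bar\Psi(f,\dots,f)$, where the \emph{polarization} $\bar\Psi$ is given by Eq.~\eqref{eq:polarization}. By that formula, $\bar\Psi$ is local in each argument, and for $d=0$ it vanishes whenever one argument is affine.

\subsection{Construction of local functionals by a change of variables}
For $A\in S$ put $q_A(x)=\frac12\langle Ax,x\rangle$. The following is a variant of the construction of Hessian measures by a local Steiner formula \cite{CH,CLM}, written in terms of Moreau's proximal map \cite{Mor}.

\begin{proposition}\label{prop:construction}
For $P\in C(\R^n\times\R\times\R^n)\otimes\Min_n$ there is a unique continuous map $\Phi_P:\Conv\to\M$ such that
\[
\Phi_P(f)=P(x,f(x),\nabla f(x),D^2f(x))\,dx\qquad\text{for convex }f\in C^2(\R^n).
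\]
This map is local, and it determines $P$.
\end{proposition}
\begin{proof}
Uniqueness holds because smooth functions are dense. Convex quadratic polynomials realize every value, gradient, and positive semi-definite Hessian at a given point, so $\Phi_P$ determines $P$.

For existence, Corollary~\ref{cor:minors} lets us assume that $P=F(x,s,v)\det(A+X)$ with $A>0$. For $z\in\R^n$, let $p_f(z)$ be the unique minimizer of the strictly convex coercive function $f+q_A-\langle z,\cdot\rangle$. Thus
\begin{equation}\label{eq:prox}
p_f(z)=x\iff z-Ax\in\partial f(x).
\end{equation}
The point $p_f(z)$ is continuous in $(f,z)$. Indeed, on any sphere about $p_f(z)$ the minimized function is strictly larger than at the center. This persists for nearby $(f,z)$, and convexity then confines the new minimizer to the enclosed ball. Define
\[
\Phi_P(f;\phi)=\int_{\R^n}\phi(p_f(z))\,F\bigl(p_f(z),f(p_f(z)),z-Ap_f(z)\bigr)\,dz.
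\]
Let $\supp\phi\subset B_R$, and let $f$ run through a convergent sequence. By Eqs.~\eqref{eq:subgradient} and~\eqref{eq:prox}, the integrands vanish outside a fixed ball and are bounded by a fixed multiple of $\|\phi\|_\infty$. So $\Phi_P(f)$ is a Radon measure, and $\Phi_P$ is continuous by dominated convergence.

If $f=h$ on an open set $U$, then Eq.~\eqref{eq:prox} shows that $p_f(z)=p_h(z)$ as soon as one of these points lies in $U$. Hence $\Phi_P$ is local. For $f\in C^2(\R^n)$, the map $p_f$ is the inverse of the diffeomorphism $x\mapsto Ax+\nabla f(x)$, and substituting $z=Ax+\nabla f(x)$ gives the stated formula.
\end{proof}

If $P$ is a polynomial of degree at most $d$ in $(s,v)$, then for smooth $f$ the measure $\Phi_P(f+\ell)$ expands as a polynomial of degree at most $d$ in $\ell$, with coefficients of the form $\Phi_Q(f)$. The expansion extends to all $f$ by continuity, so $\Phi_P\in\PLV{d}{}$. Homogeneity and invariance extend from smooth functions in the same way. This proves Theorems~\ref{C} and~\ref{D}, except for the claim that every functional arises as stated.

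\subsection{Topology}
Put $\ell_{s,v}=s+\langle v,\cdot\rangle$. For $\Psi\in\PLV{d}{}$ write, with multi-indices $\beta$,
\begin{equation}\label{eq:coefficients}
\Psi(f+\ell_{s,v})=\sum_{a+|\beta|\le d}s^av^\beta\,\Psi_{a,\beta}(f).
\end{equation}
By polynomial interpolation, $\Psi_{a,\beta}(f)$ is a finite linear combination of values $\Psi(f+\ell_j)$, where the weights and the $\ell_j$ do not depend on $\Psi$ or $f$. In particular, each $\Psi_{a,\beta}$ is continuous and local.

The next proof truncates a convex function outside a ball, in the spirit of the treatment of compactly supported valuations in \cite{K21}.

\begin{proof}[Proof of Theorem~\ref{F}]
The set $K_m$ of convex $m$-Lipschitz functions with $|f(0)|\le m$ is compact by the Arzel\`a--Ascoli theorem. Given $C$ and $K$, choose $R$ with $C\subset\operatorname{int}B_R$. For $f\in K$, let $\tilde f$ be the supremum of the affine functions that support $f$ at points of $B_R$. Then $\tilde f=f$ on $B_R$, and by Eq.~\eqref{eq:subgradient} there is an integer $m\ge R$ with $\tilde f\in K_m$ for all $f\in K$. Locality gives $\|\Psi\|_{C;K}\le\|\Psi\|_{B_m;K_m}$. So countably many semi-norms generate the topology, which is clearly Hausdorff.

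For a Cauchy sequence $(\Psi_j)$, the numbers $\Psi_j(f;\phi)$ converge uniformly over the pairs $(f,\phi)$ in the definition of each semi-norm. The limit is therefore a map $\Psi:\Conv\to\M$ that is continuous on compact sets, and hence continuous, as $\Conv$ is metrizable. Locality passes to the limit, and so does Eq.~\eqref{eq:coefficients} by interpolation.
\end{proof}

\section{Classification results}\label{sec:class}

\subsection{Reduction to quadratic forms}
For $\xi\in\R^n\setminus\{0\}$ and $a\in\R$, consider the hinge function and the hyperplane
\[
h_{\xi,a}(x)=\max(\langle\xi,x\rangle-a,0),\qquad H_{\xi,a}=\{x:\langle\xi,x\rangle=a\}.
\]
Hinges play the role here that segments play for generalized zonoids. We abbreviate $q_\xi=q_{\xi\xi^T}=\frac12\langle\xi,\cdot\rangle^2$.

\begin{lemma}\label{lem:hinge}
Let $L:\Conv\to\M$ be continuous, local, and additive, and suppose that $L$ vanishes on affine functions.
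\begin{enumerate}
\item $L(h_{\xi,a})$ is supported on $H_{\xi,a}$, and $L(q_\xi;\phi)=\int_\R L(h_{\xi,a};\phi)\,da$.
\item If $L(q_\xi)=0$ for all $\xi$, then $L=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim on the support holds because $h_{\xi,a}$ is locally affine off $H_{\xi,a}$. Let $u\in C^2(\R)$ be convex, and choose $R$ with $|\langle\xi,\cdot\rangle|<R$ on $\supp\phi$. By Taylor's formula, $u(\langle\xi,\cdot\rangle)$ and $\int_{-R}^Ru''(a)h_{\xi,a}\,da$ differ by an affine function on the slab $\{|\langle\xi,\cdot\rangle|<R\}$. Being additive and continuous, $L$ respects nonnegative linear combinations. Applying it to Riemann sums gives
\begin{equation}\label{eq:taylor}
L\bigl(u(\langle\xi,\cdot\rangle);\phi\bigr)=\int_\R u''(a)\,L(h_{\xi,a};\phi)\,da,
\end{equation}
where the integrand vanishes for $|a|\ge R$. The choice $u(t)=t^2/2$ proves (1).

On $H_{\xi,a}$ we have $u''(a)=u''(\langle\xi,\cdot\rangle)$, so this factor in Eq.~\eqref{eq:taylor} can be moved into the test function. Then (1) yields
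\[
L\bigl(u(\langle\xi,\cdot\rangle);\phi\bigr)=L\bigl(q_\xi;u''(\langle\xi,\cdot\rangle)\phi\bigr).
\]
Under the hypothesis of (2), $L$ thus vanishes on all even powers $\ell^{2m}$ of affine functions. By the polarization identity, these powers span the real polynomials of degree at most $2m$. So a convex polynomial $p$ satisfies $p+p_1=p_2$, where $p_1$ and $p_2$ are sums of such powers. Hence $L(p)=0$, and Lemma~\ref{lem:dense} gives $L=0$.
\end{proof}

\begin{proposition}\label{prop:degreezero}
Let $\Psi\in\PLV{0}{k}$, $0\le k\le n$.
\begin{enumerate}
\item If $\Psi$ is translation invariant, then $\Psi=\Phi_M$ for some $M\in\Min(n,k)$.
\item If $k=n$, then $\Psi=\Phi_{\psi\det}$ for some $\psi\in C(\R^n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemma~\ref{lem:hinge} applies to each argument of $\bar\Psi$. This has two consequences.

First, an element of $\PLV{0}{k}$ is determined by its values on the forms $q_A$ with $A\ge0$. Indeed, if these values vanish, then $\bar\Psi(q_{\xi_1},\dots,q_{\xi_k})=0$ by Eq.~\eqref{eq:polarization} with $f=0$. Part (2) of the lemma lets us replace the $q_{\xi_i}$ by arbitrary convex functions, one at a time.

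Second, fix $\phi$. The map $(A_1,\dots,A_k)\mapsto\bar\Psi(q_{A_1},\dots,q_{A_k};\phi)$ extends from the positive semi-definite cone to a symmetric $k$-linear form $T_\phi$ on $S$. By part (1) of the lemma,
\begin{equation}\label{eq:hinges}
T_\phi(\xi_1\xi_1^T,\dots,\xi_k\xi_k^T)=\int_{\R^k}\bar\Psi(h_{\xi_1,a_1},\dots,h_{\xi_k,a_k};\phi)\,da,
\end{equation}
and the measure in the integrand is supported on $\bigcap_iH_{\xi_i,a_i}$. If $\xi_1=\xi_2$, this set is empty for almost all $a$. Hence $T_\phi\in\mathcal T_k$.

In case (1), the measure $\Psi(q_A)$ is translation invariant, because $q_A(\cdot+z)-q_A$ is affine. Thus $\Psi(q_A)=M(A)\,dx$, where $M(X)=T_\phi(X,\dots,X)$ for a fixed $\phi$ with $\int\phi\,dx=1$. By Corollary~\ref{cor:minors}, $M\in\Min(n,k)$. Now $\Psi$ and $\Phi_M$ agree on all $q_A$, so they are equal.

In case (2), take the standard basis vectors $\xi_i=e_i$. The hyperplanes meet only in the point $a$, so
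\[
n!\,\bar\Psi(h_{e_1,a_1},\dots,h_{e_n,a_n})=\psi(a)\,\delta_a
\]
for some function $\psi$. Testing against functions equal to $1$ on large balls shows that $\psi$ is continuous. Eq.~\eqref{eq:restriction} with $E=\R^n$ and Eq.~\eqref{eq:hinges} give $\Psi(q_A;\phi)=\det(A)\int\psi\phi\,dx$. So $\Psi$ and $\Phi_{\psi\det}$ agree on all $q_A$ and are equal.
\end{proof}

\subsection{Translation invariant functionals and the top degree}
As in \cite{K25}, we pass to arbitrary $d$ by subtracting leading coefficients. A monomial order merges the two inductions used there for Theorem~\ref{D}.

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\Psi\in\PLV{d}{}$ be translation invariant and nonzero. Order the monomials $s^av^\beta$ in Eq.~\eqref{eq:coefficients} lexicographically, comparing the exponent of $s$ first. Let $s^av^\beta$ be the largest one with $\Psi_{a,\beta}\ne0$. We have
\begin{align*}
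\Psi\bigl((f+\ell_{s',v'})+\ell_{s,v}\bigr)&=\Psi(f+\ell_{s+s',v+v'}),\\
\Psi(f+\ell_{s,v};\phi)&=\Psi\bigl(f(\cdot+z)+\ell_{s+\langle v,z\rangle,v};\phi(\cdot+z)\bigr).
\end{align*}
The substitutions $(s,v)\mapsto(s+s',v+v')$ and $(s,v)\mapsto(s+\langle v,z\rangle,v)$ change each monomial only by smaller ones. Comparing the coefficients of $s^av^\beta$, we see that $\Psi_{a,\beta}$ belongs to $\PLV{0}{}$ and is translation invariant. By Theorem~\ref{B} and Proposition~\ref{prop:degreezero}, $\Psi_{a,\beta}=\Phi_M$ for some $M\in\Min_n$.

For $P=s^av^\beta M$, the leading term of $\Phi_P(f+\ell_{s,v})$ is also $s^av^\beta\Phi_M(f)$. So $\Psi-\Phi_P$ is zero or has a smaller leading monomial. After finitely many such subtractions we reach zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Psi\in\PLV{d}{n+d}$. For $a+|\beta|=d$, the coefficient $\Psi_{a,\beta}$ is unchanged by adding affine functions to its argument. It is $n$-homogeneous, as one sees by expanding $\Psi(tf+t\ell)=t^{n+d}\Psi(f+\ell)$. By Proposition~\ref{prop:degreezero}, $\Psi_{a,\beta}=\Phi_{\psi_{a,\beta}\det}$ with $\psi_{a,\beta}\in C(\R^n)$. Put
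\[
\psi(x)[s,v]=\sum_{a+|\beta|=d}\psi_{a,\beta}(x)\,(s-\langle v,x\rangle)^av^\beta .
\]
Since $\psi(x)[\ell_{s,v}(x),v]=\sum\psi_{a,\beta}(x)s^av^\beta$, the functionals $\Psi$ and $\Phi_{\psi\det}$ have the same coefficients of degree $d$ in Eq.~\eqref{eq:coefficients}. For $d=0$ they are therefore equal. For $d\ge1$, their difference is an $(n+d)$-homogeneous element of $\PLV{d-1}{}$, so it vanishes by Theorem~\ref{B}.
\end{proof}

\subsection{Rigid motion invariant functionals}
The functionals $\mathcal E^{a,b}_c$ and $\mathcal F^{a,b}_c$ are invariant under all isometries. For the converse we only use those that preserve orientation.

\begin{proof}[Proof of Theorem~\ref{E}]
By Theorem~\ref{D}, we have to find the $P\in\mathcal P_d\otimes\Min_n$ with $P(s,\rho v,\rho X\rho^T)=P(s,v,X)$ for all $\rho\in\SO(n)$. Separating degrees, we may assume that $P=s^aQ(v,X)$, where $Q\neq0$ is homogeneous of degree $m$ in $v$ and of degree $c$ in $X$, with $a+m\le d$ and $a+m+c=k$. Then $Q$ is determined by $Q(e_n,\cdot)\in\Min(n,c)$, which is invariant under the stabilizer $\SO(n-1)$ of $e_n$.

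If $c=0$ or $c=n$, then $\Min(n,c)$ is spanned by $\sigma_c$. Let $1\le c\le n-1$. By Corollary~\ref{cor:minors}, the invariant elements of $\Min(n,c)$ are spanned by the averages of the $\det_E$ over $\SO(n-1)$. After a rotation in $\SO(n-1)$, the space $E$ has an orthonormal basis $e_1,\dots,e_{c-1},\alpha e_c+\gamma e_n$, and then
\[
\det\nolimits_E(X)=\alpha^2X_{I,I}+2\alpha\gamma X_{I,J}+\gamma^2X_{J,J}.
\]
Here $I=\{1,\dots,c\}$, $J=\{1,\dots,c-1,n\}$, and $X_{I,J}$ is the minor with rows $I$ and columns $J$. Since $n\ge3$, there is an index $j\ne c,n$. The rotation that reverses $e_c$ and $e_j$ changes the sign of $X_{I,J}$, so this minor has average zero. The invariants therefore have dimension at most two.

Up to positive factors, $\sigma_c$ is the sum of all principal $c$-minors, and $\tau_c(e_i,\cdot)$ is the sum of those that omit the index $i$. So $\sigma_c$ and $\tau_c(e_n,\cdot)$ are linearly independent and form a basis of the invariants. Consequently,
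\[
Q(v,X)=\lambda|v|^m\sigma_c(X)+\mu|v|^{m-2}\tau_c(v,X)\qquad(v\ne0)
\]
with unique $\lambda,\mu\in\C$, where the second term is absent for $c\in\{0,n\}$. The right hand side is even in $v$, so $m=2b$ is even. If $m=0$, then $Q$ does not depend on $v$, and $\tau_c(e_1,\cdot)\ne\tau_c(e_n,\cdot)$ forces $\mu=0$. What remains are exactly the polynomials defining the listed functionals.
\end{proof}

\end{document}
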